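\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Volume Estimation over Device-to-Device Networks: Algorithms and Communication Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devices that hold private convex constraints on a common parameter may need to measure the set of parameters that satisfy all of them. In dimension $d$ and for relative error $\epsilon$, the best known volume algorithms spend $\tO(d^3/\epsilon^2)$ membership queries after rounding the body, and running them over a network costs as many bits. This paper determines the communication complexity of the problem at high accuracy. First, we build a protocol from a mechanism of analog federated learning: devices send differences from a stored replica, channel noise accumulates in the shared iterate, and an adaptive damping keeps that noise in check. For any fixed number of devices, a digital emulation of this mechanism estimates the volume of an arbitrary intersection of convex bodies with $\tO(d^4+d^2/\epsilon^2)$ bits per link. Next, we prove that every protocol needs $\widetilde\Omega(d^2/\epsilon^2)$ bits when $e^{-\sqrt d}\le\epsilon\le1/10$. The two bounds agree up to logarithms for $\epsilon\le1/d$. The lower bound also holds for membership queries, where it raises the classical $\Omega(d^2/\log d)$ to $\Omega(d^2/\epsilon^2)$ for constant or polynomially small $\epsilon$.
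\end{abstract}

\section{Introduction}
In many distributed learning problems, the data of each device confine a common parameter to a convex set. Examples are linear classification with separable data and regression with bounded noise. Under a uniform prior, the volume of the intersection of these sets is, up to normalization, the probability that the model fits all the data. It is therefore the quantity needed to compare models. The sets may have very long descriptions, so the devices should estimate this volume without exchanging them.

Volume estimation is also a central problem in the theory of randomized algorithms. For about a decade, the coefficient of $1/\epsilon^2$ in the best algorithms has been $d^3$, while the known lower bounds are at most quadratic in $d$. This paper studies the question when the resource is communication over a device-to-device (D2D) network. We show that the right coefficient is then $d^2$.

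\subsection{Related Work}
Dyer, Frieze and Kannan \cite{dfk} gave the first polynomial-time algorithm that estimates the volume of a convex body from \emph{membership queries}. The cost was reduced to $\tO(d^4/\epsilon^2)$ in \cite{lv}, to $\tO(d^3/\epsilon^2)$ for well-rounded bodies in \cite{cv}, and to $\tO(d^{3.5}+d^3/\epsilon^2)$ for all bodies in \cite{jllv}. Sampling from a cold start has since become faster \cite{kv26}, but we know of no volume algorithm with a smaller leading term. Rademacher and Vempala \cite{rv} proved that $\Omega(d^2/\log d)$ queries are necessary for constant $\epsilon$, and a nearly quadratic bound was recently proved for linear optimization as well \cite{vem26}. For normalizing constants of log-concave densities, \cite{gll} proves the bound $d^{1-o(1)}/\epsilon^{2-o(1)}$ on value and gradient queries.

The \emph{bit complexity} of convex problems has been studied since \cite{tl}, mainly for optimization, regression and feasibility \cite{vww,ghadiri}. For volume, common randomness turns each membership query into two bits per link. The best upper bound that we know is the one inherited in this way from \cite{jllv}.

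Our starting point is \emph{analog federated learning}. In the scheme of Xing, Simeone and Bi \cite{xsb}, which builds on the difference compression of \cite{choco}, a device transmits the uncoded difference between its state and a replica. Receivers add up what they hear, so channel noise accumulates, and an adaptive consensus step size damps its effect. Channel noise was used as the noise of a Langevin sampler in \cite{liu}, and replicas were combined with Langevin sampling in \cite{elf}. None of these works treats volume.

We borrow several other tools. They are Gaussian smoothing of convex functions \cite{dbw}, the multilevel allocation of effort \cite{gll}, matrix exponential weights \cite{trw,nes}, rejection sampling of diffusion paths \cite{br,ccrz}, and the simulation of protocols by rejection sampling \cite{bbcr}. The lower bound is a reduction from correlation estimation, the Gaussian form of the Gap-Hamming problem \cite{cr,hlps}.

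\subsection{Main Contributions}
1) We show that analog transmission of gradient differences runs a Langevin diffusion at a power governed by the Laplacians of the local potentials. We then emulate it digitally at a proportional cost in bits.

2) We let each device smooth its own constraint at a geometric sequence of scales, and we introduce an adaptive damping matrix that keeps the diffusion rapidly mixing at all of them. The resulting protocol uses $\tO(d^4+d^2/\epsilon^2)$ bits per link for a fixed number of devices (Theorem~\ref{thm:up}).

3) We prove that every protocol sends $\widetilde\Omega(d^2/\epsilon^2)$ bits across every cut of the network (Theorem~\ref{thm:low}). This settles the bit complexity, up to logarithms, for $e^{-\sqrt d}\le\epsilon\le1/d$. For larger $\epsilon$ a gap remains.

4) We obtain the same lower bound for membership queries (Corollary~\ref{cor:q}).

Section~\ref{sec:model} describes the model, and Section~\ref{sec:tx} the transmission protocols. The upper and lower bounds are in Sections~\ref{sec:up} and~\ref{sec:low}. Section~\ref{sec:conc} concludes, and the appendices contain the proofs.

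\subsection{Notations}
The symbol $\|\cdot\|$ stands for the Euclidean or spectral norm, and $\|\cdot\|_1$ for the trace norm. We write $\cB$ for the unit ball and $G$ for a standard Gaussian vector in $\R^d$. The gauge of a convex set $\cC$ is $\|x\|_{\cC}=\inf\{t>0:x\in t\cC\}$. For a probability measure $\nu$, we put $S(\nu)=\E_\nu[xx^T]$ and let $C_P(\nu)$ be its Poincar\'e constant. Total variation is abbreviated TV. The letters $c,C$ denote positive universal constants that may change from line to line. The notations $\tO$ and $\widetilde\Omega$ hide powers of $\log(KdR/(r\epsilon))$, with the parameters defined next.

\section{System Model}\label{sec:model}
\subsection{Estimation Model}
There are $K\ge2$ devices. Device $i$ holds a compact convex set $\cC_i\subset\R^d$, where $d\ge2$, and $\cC=\bigcap_i\cC_i$. Given $\epsilon\le1/10$, a designated device must output a number $\hat Z$ such that
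\begin{equation}
\mathrm{(P0)}:\qquad \Pr\big(|\hat Z-\vol(\cC)|\le\epsilon\vol(\cC)\big)\ge3/4 .
\end{equation}
The only restriction on the sets is the usual one.
\begin{assumption}
We have $r\cB\subseteq\cC\subseteq R\cB$ for known $r,R>0$.
\end{assumption}

\subsection{Communication Model}
The devices exchange bits over the links of a known connected graph. They share unlimited common randomness, and local computation is free. Timing carries no information: the sender and length of the next message on a link are determined by the earlier traffic on that link and the common randomness. Costs are measured in the worst case. Our protocol uses only a spanning tree, along which integers are added toward a root and the result is sent back to all devices.

\subsection{Rounding and Smoothing}
We rely on three known results from convex geometry.
\begin{fact}[\cite{lv,cv}]\label{f:round}
With $\tO(d^4)$ membership queries one finds, with probability at least $0.99$, an affine map after which the uniform law on $\cC$ has mean of norm at most $1/10$ and covariance between $I/2$ and $2I$. In this position, a sample within TV distance $\delta$ of the uniform law costs $d^3\operatorname{polylog}(d/\delta)$ queries.
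\end{fact}
\begin{fact}[\cite{bk}]\label{f:M}
If the uniform law on a convex body $\cC'\subset\R^d$ has mean zero and covariance $I$, then $\E\|G\|_{\cC'}\le(C\log d)^C$.
\end{fact}
\begin{fact}[\cite{klartag,borell}]\label{f:lc}
Every log-concave $\nu$ on $\R^d$ satisfies $C_P(\nu)\le C\log d\cdot\|S(\nu)\|$. Every seminorm $N$ satisfies $\nu\big(N>t(\E_\nu N^2)^{1/2}\big)\le Ce^{-ct}$ for $t>0$.
\end{fact}

The devices first run the algorithm of Fact~\ref{f:round} on common random bits. Each query point is then known to all, and the answer is the AND of their membership bits. From now on $\cC$ is in the resulting position. The volume of the original set is recovered from the determinant of the map.

Let $M=(C\log d)^C\ge1$ with $C$ large enough, and put
\begin{equation}
\Lambda=2KdM,\qquad J=\lfloor\log_2\Lambda\rfloor,\qquad\sigma_\ell=2^\ell/\Lambda,\qquad \ell=0,\dots,J.
\end{equation}
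Device $i$ forms a penalty for leaving its set and smooths it at each scale:
\begin{equation}
\psi_i(x)=2d\,(\|x\|_{\cC_i}-1)_+,\qquad f_{i,\ell}(x)=\E\,\psi_i(x+\sigma_\ell G),\qquad F_\ell=\sum_if_{i,\ell}.
\end{equation}
Let $Z_0=\int e^{-F_0}$ and $\nu_0=e^{-F_0}/Z_0$.

\begin{lemma}\label{lem:smooth}
We have $\E\|G\|_{\cC}\le M$. Moreover:

(i) $f_{i,\ell}$ is smooth, $\nabla^2f_{i,\ell}\succ0$, $\|\nabla f_{i,\ell}\|\le4d$, and $\tr\nabla^2f_{i,\ell}\le\tau_\ell\triangleq\Lambda^2/(2^\ell K)$;

(ii) $0\le F_{\ell+1}-F_\ell\le2^\ell$ for $\ell<J$;

(iii) $0\le F_0\le1$ on $\cC$, $Z_0\le2\vol(\cC)$, and $\|S(\nu_0)\|\le15e$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:smooth}.
\end{IEEEproof}
Note that $\tau_\ell\ge d$ for all $\ell$, and that $2^J\ge\Lambda/2\ge Kd$.

\section{Analog and Digital Transmission Protocols}\label{sec:tx}
This section explains how the network runs the Langevin diffusion
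\begin{equation}\label{eq:lang}
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t,\qquad V(x)=x^TQx+\sum_if_i(x),
\end{equation}
whose stationary law is $\nu\propto e^{-V}$. The matrix $Q\succeq0$ is known to all devices, and $f_i$ is known to device $i$. For $\tau\ge d$, we call $V$ \emph{$\tau$-regular} if $e^{-V}$ is integrable, $\nabla^2V\succ0$, and each $f_i$ is smooth and convex with $\|\nabla f_i\|\le4d$ and $\tr\nabla^2f_i\le\tau$. A law is \emph{warm} if its density with respect to $\nu$ is at most $2e$.

Throughout, $\delta=(\epsilon/(Kd))^{C_0}$ and $\lambda=\log(1/\delta)$, where $C_0$ is a large constant. A quantity is \emph{negligible} if it is at most $\delta$ times a polynomial in $K,d,1/\epsilon,\lambda$ that does not depend on $C_0$.

\subsection{Analog Transmission}
At each integer time $n$, device $i$ refreshes its \emph{replica} $\hat g_i$ by rounding $\nabla f_i(X_n)$ to $\mathbb Z^d$, and the network computes $\sum_i\hat g_i$. Until time $n+1$, the device transmits only the difference
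\begin{equation}
e_i(t)=\nabla f_i(X_t)-\hat g_i .
\end{equation}
Let $\bar e_i(t)$ be the projection of $e_i(t)$ onto a ball of radius $D$, which limits the power. The device sends $\bar e_i$ uncoded over a Gaussian channel with output
\begin{equation}\label{eq:chan}
dO_i=a_i\,dt+dW_i,\qquad a_i=-\sqrt{K/2}\;\bar e_i,
\end{equation}
where $W_1,\dots,W_K$ are independent Brownian motions. The outputs are added and accumulated in the shared iterate:
\begin{equation}\label{eq:acc}
dX_t=-\Big(2QX_t+\sum_i\hat g_i\Big)dt+\sqrt{2/K}\sum_idO_i .
\end{equation}
As long as no difference is clipped, \eqref{eq:acc} is exactly \eqref{eq:lang}, with the accumulated channel noise as its Brownian motion. The next lemma shows that a small radius suffices.

\begin{lemma}\label{lem:power}
Let $V$ be $\tau$-regular, and let $X$ solve \eqref{eq:lang} from a warm law. With $D=C\lambda\sqrt\tau$, we have $\Pr(\|e_i(t)\|>D)\le\delta^2$ for all $i$ and $t$.
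\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tx}.
\end{IEEEproof}

\subsection{Digital Transmission}
The channel \eqref{eq:chan} is now emulated with bits. Divide each unit of time into $\lceil4K^2D^2\lambda\rceil$ equal windows. In each window, the devices read candidate Brownian paths $O_1,\dots,O_K$ from the common randomness, and all of them solve \eqref{eq:acc}. Device $i$ evaluates along this candidate the log-likelihood ratio
\begin{equation}
L_i=\int\langle a_i,dO_i\rangle-\frac12\int\|a_i\|^2dt .
\end{equation}
It clips $L_i$ to $[-1,1]$ and rounds it to a multiple of $\delta/K$. The network computes the sum $\hat L$ of these numbers, and accepts the candidate with probability $\min\{1,e^{\hat L-2}\}$. After a rejection it tries a new candidate, up to $C\lambda$ times, and it keeps the last one if all are rejected.

\begin{lemma}\label{lem:dig}
Let $V$ be $\tau$-regular, let $X_0$ be known to all devices and have a warm law, and let $T$ be a positive integer. The digital protocol uses $\tO(K^2\tau T)$ bits per link. It gives all devices a path on $[0,T]$ whose law is within TV distance $C(Kd+K^3\tau\lambda^3)T\delta$ of that of \eqref{eq:lang}.
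\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tx}.
\end{IEEEproof}

\section{Communication Analysis of the Proposed Estimator}\label{sec:up}
As in \cite{dfk,lv,cv}, we write the volume as a product of ratios. A \emph{step} replaces a potential $V$ by $V+h$ with $h\ge0$. If $\nu$ and $\nu'$ are the laws before and after the step, then
\begin{equation}
\frac{\int e^{-V-h}}{\int e^{-V}}=\E_\nu e^{-h},\qquad\chi^2\triangleq\frac{\Var_\nu(e^{-h})}{(\E_\nu e^{-h})^2}=\E_\nu\Big(\frac{d\nu'}{d\nu}-1\Big)^2 .
\end{equation}
A sequence of steps is called a \emph{ladder}.

It is natural to climb from $F_0$ through $F_1,\dots,F_J$. However, smoothing may flatten the potential in a few directions. The accumulated noise then spreads the iterate along them, and the diffusion mixes slowly. We prevent this by adapting the damping matrix $Q$ in \eqref{eq:acc}.

Put $\alpha=1/\lceil C_1\lambda^3\rceil$ for a large universal constant $C_1$, and let
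\begin{equation}
N_\ell=2^\ell/\alpha,\qquad g_\ell=2^{-\ell}(F_{\ell+1}-F_\ell)\ \ (\ell<J),\qquad g_J(x)=2^{-J}\|x\|^2 .
\end{equation}
The \emph{first ladder} starts at $F_0$ and has stages $\ell=0,\dots,J$. Stage $\ell$ consists of $N_\ell$ steps
\begin{equation}\label{eq:step}
h(x)=\alpha\big(g_\ell(x)+x^T\hat Px\big),\qquad\hat P=e^{\hat S}/\tr e^{\hat S},
\end{equation}
where $\hat S$ is an estimate of $S(\nu)$ for the current law $\nu$. Each step thus adds damping mainly in the directions in which the iterate is most spread out. The ladder ends at $F_J+x^TQ_*x$, where $Q_*\succeq I$ is known to all devices.

The \emph{second ladder} starts at $x^TQ_*x$ and reaches the same end point in $N_J$ steps $h=F_J/N_J$. We count it as one further stage with the parameters $N_J$ and $\tau_J$. By Lemma~\ref{lem:smooth}, every potential in stage $\ell$ is $\tau_\ell$-regular, since its private parts are convex combinations of $f_{i,\ell}$ and $f_{i,\ell+1}$, or multiples of $f_{i,J}$ by a number in $[0,1]$.

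Let $A$ and $B$ be the products of the ratios $\E_\nu e^{-h}$ along the first and second ladder. The common end point gives $Z_0A=\pi^{d/2}(\det Q_*)^{-1/2}B$, and hence
\begin{equation}\label{eq:id}
\vol(\cC)=\frac{\pi^{d/2}}{\sqrt{\det Q_*}}\cdot\frac{r_*B}{A},\qquad r_*\triangleq\E_{\nu_0}\big[1_{\cC}\,e^{F_0}\big]=\frac{\vol(\cC)}{Z_0}.
\end{equation}

\begin{lemma}\label{lem:damp}
Suppose that the estimates used in each stage $\ell$ of the first ladder satisfy $\|\hat S-S(\nu)\|\le N_\ell^{-1/2}$. Then:

(i) $\|S(\nu)\|\le C\lambda$ on the first ladder, and $C_P(\nu)\le C\lambda^2$ on both ladders;

(ii) every step satisfies $\E_\nu h\le1$ and $\nu(h>1)\le\delta$;

(iii) the values of $\chi^2$ within each stage add up to at most $1$.

Claim (i) for a given law requires only the estimates made before that law is reached.
\end{lemma}
\begin{IEEEproof}
The rule \eqref{eq:step} is an exponentiated gradient step for the functional $\E_\nu g_\ell+\log\tr e^{S(\nu)}$. This functional bounds $\|S(\nu)\|$ and, up to the estimation error, decreases in each step by a multiple of $\chi^2$. The details are in Appendix~\ref{app:damp}.
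\end{IEEEproof}

Algorithm~\ref{alg} in Appendix~\ref{app:alg} builds the ladders and estimates the factors in \eqref{eq:id} by averages along trajectories of the diffusion.

\begin{theorem}[Bits Sufficient for Volume Estimation]\label{thm:up}
On every connected network, Algorithm~\ref{alg} solves (P0), and each link carries at most
\begin{equation}
\underbrace{\tO\big(K^4d^4\big)}_{\text{rounding and damping}}+\underbrace{\tO\big(K^3d^2/\epsilon^2\big)}_{\text{estimation}}\quad\text{bits}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:up}.
\end{IEEEproof}

\begin{remark}
Stage $\ell$ has $\tO(2^\ell)$ steps, and each needs $\tO(1/\epsilon^2)$ units of time. A unit of time costs $\tO(K\Lambda^2/2^\ell)$ bits. The product does not depend on $\ell$: coarse scales need many cheap steps, and fine scales need few expensive ones. For fixed $K$, the bound improves on $\tO(d^{3.5}+d^3/\epsilon^2)$ once $\epsilon$ is below $d^{-1/2}$ by a polylogarithmic factor. For $\epsilon\le1/d$ it gains a factor $d$, up to logarithms.
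\end{remark}
\begin{remark}
The protocol uses free local computation to evaluate $f_{i,\ell}$ and $L_i$. Theorem~\ref{thm:up} therefore gives no new bound on running time or on membership queries.
\end{remark}

\section{Communication Limits for Arbitrary Protocols}\label{sec:low}
We now show that the estimation term cannot be improved. The following result is the source of hardness.

\begin{fact}[{\cite[Theorems 5 and 6]{hlps}}]\label{f:corr}
Two parties observe the two components of finitely many independent pairs of standard Gaussians with correlation $\rho$. Let $P^\rho$ be the law of the transcript of an interactive protocol that uses at most $b$ bits, together with its common randomness. Then the Kullback--Leibler divergence, in bits, satisfies $D(P^\rho\|P^0)\le\rho^2b$.
\end{fact}

\begin{theorem}[Bits Necessary for Volume Estimation]\label{thm:low}
Let $d\ge C$ and $e^{-\sqrt d}\le\epsilon\le1/10$. Every protocol that solves (P0) for $r=1/2$ and $R=2$ must, in the worst case, send at least
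\begin{equation}\label{eq:low}
\frac{c\,d^2}{\epsilon^2}\Big(1+\frac{\log(1/\epsilon)}{\log d}\Big)^{-10}
\end{equation}
bits across any given cut of the network.
\end{theorem}
\begin{IEEEproof}
Two devices on opposite sides of the cut hold balls whose radii are perturbed by random polynomials of degree $p$. A correlation $\rho$ between the coefficients raises the logarithm of the expected volume of the intersection by order $\rho d/p^5$. For large enough $p$, the volume concentrates within a factor $1\pm\epsilon$. A volume estimate then detects a correlation of order $\epsilon p^5/d$, and Fact~\ref{f:corr} applies. The details are in Appendix~\ref{app:low}.
\end{IEEEproof}

\begin{corollary}\label{cor:q}
In the same range, every randomized algorithm that estimates the volume of a convex body $\frac12\cB\subseteq\cC\subseteq2\cB$ to relative error $\epsilon$, with probability $3/4$, needs a number of membership queries of the order \eqref{eq:low}. For $\epsilon\ge d^{-\mathcal O(1)}$ this is $\Omega(d^2/\epsilon^2)$.
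\end{corollary}
\begin{IEEEproof}
Two devices can run the algorithm on $\cC_1\cap\cC_2$ with common random bits, exchanging two bits per query.
\end{IEEEproof}

\begin{remark}
For fixed $K$ and $e^{-\sqrt d}\le\epsilon\le1/d$, Theorems~\ref{thm:up} and~\ref{thm:low} show that the bit complexity is $\widetilde\Theta(d^2/\epsilon^2)$. In this range, therefore, no reduction that splits the body into two convex sets held by two parties can improve Corollary~\ref{cor:q} by more than logarithmic factors.
\end{remark}

\section{Conclusions}\label{sec:conc}
We have determined, up to logarithms, the number of bits that a fixed number of devices need to estimate the volume of an intersection of convex bodies at high accuracy. The protocol transmits differences from replicas, uses the accumulated channel noise to explore the body, and controls that noise by adaptive damping. The matching lower bound also strengthens the lower bound for membership queries.

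Three questions remain open. For constant $\epsilon$, the bit complexity lies between $\Omega(d^2)$ and $\tO(d^{3.5})$. The dependence of our upper bound on $K$ has not been optimized. Finally, for membership queries, the coefficient of $1/\epsilon^2$ is still only known to lie between $d^2$ and $d^3$.

\appendices
\section{Algorithm for Volume Estimation}\label{app:alg}
Let $t_0=\lceil C\lambda^3\rceil$. A \emph{fresh trajectory} of length $n$ for a potential $V$ on a ladder is generated from new common randomness as follows. Draw a point from the uniform law on $\cC$ by Fact~\ref{f:round} for the first ladder, or from the Gaussian law proportional to $e^{-x^TQ_*x}$ for the second. Run the digital protocol for time $t_0$ under each potential of the ladder in turn, up to and including $V$. Then continue under $V$ and record $n$ points spaced $t_0$ apart. All devices know these points.

\begin{algorithm}[htp]
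\caption{Volume Estimation with Adaptive Damping}\label{alg}
Round $\cC$ by Fact~\ref{f:round}, and set $V=F_0$\;
\For{$\ell=0,\dots,J$ \emph{and each of the $N_\ell$ steps of stage $\ell$}}{
let $\hat S$ be the average of $xx^T$ over a fresh trajectory for $V$ of length $\lceil C\lambda^5dN_\ell\rceil$\;
set $V\leftarrow V+h$, with $h$ given by \eqref{eq:step}\;}
Form the second ladder, and set $n=\lceil C\lambda/\epsilon^2\rceil$\;
For each step of both ladders, average $e^{-h}$ over a fresh trajectory of length $n$ for the potential before the step\;
Average $1_{\cC}e^{F_0}$ over a fresh trajectory for $F_0$ of length $n$\;
Output \eqref{eq:id} with each expectation replaced by its average, and undo the affine map.
\end{algorithm}
To evaluate $h$ or $F_0$ at a recorded point, each device clips its nonnegative share at $\lambda$ and rounds it to a multiple of $\delta$, and the shares are added along the tree. This costs $\tO(1)$ bits per link and changes each averaged quantity negligibly.

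\section{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Let $m$ and $\Sigma$ be the mean and covariance of the uniform law on $\cC$. A convex body with mean zero and identity covariance contains $\cB$ \cite{kls}, so $\cC-m\supseteq\cB/\sqrt2$. As $\|m\|\le1/10$, we get $\frac12\cB\subseteq\cC$ and $-m\in\frac12(\cC-m)$. By convexity, the latter implies $\frac12(\cC-m)\subseteq\cC$.

By Jensen's inequality, the mean of a convex function of a centered Gaussian vector increases with the covariance. Since $I\preceq2\Sigma$, Fact~\ref{f:M} for the body $\Sigma^{-1/2}(\cC-m)$ gives
\[
\E\|G\|_{\cC}\le2\,\E\|G\|_{\cC-m}\le2\sqrt2\,\E\|\Sigma^{1/2}G\|_{\cC-m}\le M .
\]

Gauges are subadditive and $\cC\subseteq\cC_i$. Hence
\begin{equation}\label{eq:sub}
\psi_i(x+z)-\psi_i(x)\le2d\|z\|_{\cC}\le4d\|z\| .
\end{equation}
Put $f^\sigma(x)=\E\psi_i(x+\sigma G)$. For $\sigma>0$ this function is smooth, convex and $4d$-Lipschitz. Its Hessian is positive definite, because the Gaussian kernel is positive and $\psi_i$ is not affine on any line. The heat equation and \eqref{eq:sub} give
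\[
0\le\sigma\tr\nabla^2f^\sigma=\partial_\sigma f^\sigma\le2dM=\Lambda/K .
\]
This proves (i). Integrating in $\sigma$ and summing over $i$ proves (ii), as well as $\sum_i\psi_i\le F_0\le\sum_i\psi_i+1$. In particular, $0\le F_0\le1$ on $\cC$, so that $Z_0\ge\vol(\cC)/e$.

Also $F_0\ge2d(\|x\|_{\cC}-1)_+$, because $\|x\|_{\cC}=\max_i\|x\|_{\cC_i}$. If $\varphi\ge0$ is homogeneous of degree $a\in\{0,2\}$, integration over dilates of $\cC$ yields
\[
\int\varphi e^{-F_0}\le\Big(1+(d+a)\int_0^\infty(1+s)^{d+a-1}e^{-2ds}\,\mathrm{d}s\Big)\int_{\cC}\varphi\le\Big(1+\frac{d+a}{d-a+1}\Big)\int_{\cC}\varphi .
\]
The choice $\varphi=1$ gives $Z_0\le2\vol(\cC)$. For $\varphi=\langle v,x\rangle^2$ with $\|v\|=1$, the last integral is at most $3\vol(\cC)$ and its factor is at most $5$. Hence $\|S(\nu_0)\|\le15e$.

\section{Proofs of Lemmas~\ref{lem:power} and~\ref{lem:dig}}\label{app:tx}
\emph{Lemma~\ref{lem:power}.} Let $H=\nabla^2V$, $H_i=\nabla^2f_i$, and $Y=\|\nabla f_i-\E_\nu\nabla f_i\|$. Since $0\preceq H_i\preceq H$, we have $H_iH^{-1}H_i\preceq H_i$. We use the Brascamp--Lieb inequality $\Var_\nu\phi\le\E_\nu[\nabla\phi^TH^{-1}\nabla\phi]$ \cite{bgl}. Applied to the coordinates of $\nabla f_i$, it gives
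\[
\E_\nu Y^2\le\E_\nu\tr H_i\le\tau .
\]
The function $Y$ is bounded and Lipschitz, and almost everywhere $\nabla Y=H_iu$ with $\|u\|\le1$. Applying the inequality to $e^{\theta Y/2}$ therefore gives
\[
(1-\theta^2\tau/4)\,\E_\nu e^{\theta Y}\le\big(\E_\nu e^{\theta Y/2}\big)^2 .
\]
Iterating from $\theta=\tau^{-1/2}$, we obtain
\[
\E_\nu e^{Y/\sqrt\tau}\le e^{\E_\nu Y/\sqrt\tau}\prod_{j\ge0}(1-4^{-j-1})^{-2^j}\le3e .
\]
The law of $X_t$ is warm for every $t$, because $\nu$ is stationary. The claim follows from Markov's inequality and $\|e_i(t)\|\le Y(X_t)+Y(X_{\lfloor t\rfloor})+\sqrt d/2$.

\emph{Lemma~\ref{lem:dig}.} We first compare \eqref{eq:lang} with \eqref{eq:acc}. Their drifts differ by $\sum_i(e_i-\bar e_i)$, and $\|e_i\|\le9d$. By Girsanov's theorem and Lemma~\ref{lem:power}, the divergence of the first path law from the second is at most $\frac14TK^2(9d)^2\delta^2$. Pinsker's inequality bounds their TV distance by $CKdT\delta$.

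Next, fix a window and condition on the past. The signals $a_i$ are bounded adapted functions of $O_1,\dots,O_K$. By Girsanov's theorem, the law of the outputs \eqref{eq:chan} has density $e^L$ with respect to the law of a candidate, where $L=\sum_iL_i$. The length of the window ensures that
\[
\sum_i\int\|a_i\|^2dt\le\frac1{8\lambda}.
\]
Under either law, each of $L,L_1,\dots,L_K$ is thus a continuous martingale with quadratic variation at most $1/(8\lambda)$, plus a term of size at most $1/(16\lambda)$. Each lies in $[-1,1]$ except with probability $2\delta$.

When all of them lie in $[-1,1]$, the acceptance probability is $e^{L-2}e^{\pm\delta}$. It follows that a candidate is accepted with probability $e^{-2}(1+\mathcal O(K\delta))$, and that an accepted candidate is within TV distance $CK\delta$ of the law \eqref{eq:chan}. All $C\lambda$ candidates are rejected with probability at most $\delta$. Summing over the $CK^2\tau\lambda^3T$ windows proves the error bound.

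Each candidate costs $\mathcal O(\lambda)$ bits per link. Each refresh of the replicas costs $\mathcal O(d\log(Kd))$ bits per link. Since $\tau\ge d$, the total is $\tO(K^2\tau T)$.

\section{Proof of Lemma~\ref{lem:damp}}\label{app:damp}
Consider any step with $\E_\nu h\le1$, and let $w=d\nu'/d\nu$. By Jensen's inequality $\E_\nu e^{-h}\ge1/e$, so $w\le e$. On $(0,e]$ we have $(w-1)^2\le e(w-1)\log w$. Taking expectations gives
\begin{equation}\label{eq:chi}
\chi^2\le e\,(\E_\nu h-\E_{\nu'}h).
\end{equation}

\emph{First ladder.} Let $\Psi(S)=\log\tr e^S$, so that $\nabla\Psi(S)=e^S/\tr e^S$. For $S\succeq0$ we have $\|S\|\le\Psi(S)\le\|S\|+\log d$. By \cite{nes},
\begin{equation}\label{eq:nes}
\|\nabla\Psi(S)-\nabla\Psi(S')\|_1\le\|S-S'\| .
\end{equation}
In stage $\ell$, define $\cL(\nu)=\E_\nu g_\ell+\Psi(S(\nu))$. Let $\Gamma=2\Psi(S(\nu_0))+3J+1$. Then $\Gamma\le C\lambda$ by Lemma~\ref{lem:smooth}(iii).

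Suppose that $\cL(\nu)\le\Gamma$ before a step, and write $S=S(\nu)$ and $S'=S(\nu')$. Since $\hat P\succeq0$ has trace one, $\E_\nu h\le\alpha\cL(\nu)\le1$, so \eqref{eq:chi} applies. The Cauchy--Schwarz inequality and Fact~\ref{f:lc} give
\begin{equation}\label{eq:dS}
\|S'-S\|=\max_{\|v\|=1}\big|\E_\nu[(w-1)\langle v,x\rangle^2]\big|\le C\Gamma\chi .
\end{equation}
Combining \eqref{eq:chi}--\eqref{eq:dS} with the hypothesis on $\hat S$, we find
\begin{align}
\cL(\nu')-\cL(\nu)&\le\frac{\E_{\nu'}h-\E_\nu h}{\alpha}+\tr\big[(\nabla\Psi(S)-\hat P)(S'-S)\big]+\frac12\|S'-S\|^2\notag\\
&\le-\frac{\chi^2}{e\alpha}+\frac1{2N_\ell}+C\Gamma^2\chi^2\ \le\ -\frac{\chi^2}{2e\alpha}+\frac1{2N_\ell},\label{eq:desc}
\end{align}
where the last step holds for $C_1$ large. Thus $\cL$ never exceeds its value at the start of the stage by more than $1/2$.

We now verify the supposition by induction. For $\ell<J$ we have $0\le g_\ell\le1$, so $\Psi$ is at most $\Psi(S(\nu_0))+3\ell/2$ at the start of stage $\ell$, for every $\ell\le J$. In stage $J$ we have $\E_\nu g_J\le\|S\|\le\Psi(S)$, since $2^J\ge d$. Hence $\cL\le\Gamma$ throughout.

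Claim (i) now follows from Fact~\ref{f:lc}. Summing \eqref{eq:desc} over a stage and using $\cL\ge0$ gives $\sum\chi^2\le2e\alpha(\Gamma+1/2)\le1$, which is (iii). Finally, $h$ is at most $\alpha$ plus a squared seminorm of mean at most $\alpha\Gamma$. By Fact~\ref{f:lc},
\[
\nu(h>1)\le Ce^{-c/\sqrt{\alpha\Gamma}}\le\delta
\]
for $C_1$ large. This proves (ii).

\emph{Second ladder.} All potentials are $2$-strongly convex, so $C_P\le1/2$. The initial law is a centered Gaussian with covariance at most $I/2$. Since $\psi_i\le2d\|\cdot\|_{\cC}$ and $\sigma_J\le1$, the mean of $F_J$ under this law is at most $2\Lambda$. Hence $\E_\nu h\le2\Lambda/N_J\le4\alpha$ at the first step.

All steps use the same $h$, so by \eqref{eq:chi} its mean decreases along the ladder. The sum of \eqref{eq:chi} telescopes to at most $4e\alpha\le1$. Moreover, $h$ is $4\alpha$-Lipschitz. Gaussian concentration for strongly convex potentials \cite{bgl} gives $\nu(h>4\alpha+4\alpha\sqrt\lambda)\le\delta$, and $4\alpha+4\alpha\sqrt\lambda\le1$.

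\section{Proof of Theorem~\ref{thm:up}}\label{app:up}
Assume that the rounding succeeds. We use one more known result.
\begin{fact}[\cite{nsw}]\label{f:bern}
Let $x_1,\dots,x_n$ be a stationary Markov chain whose transition operator has norm at most $1/2$ on mean-zero functions in $L^2$. Let $\Xi$ take values in the symmetric $d\times d$ matrices, with $\E\Xi=0$, $\|\Xi\|\le b$ and $\|\E\Xi^2\|\le s$. Then
\[
\Pr\Big(\Big\|\sum_j\Xi(x_j)\Big\|\ge t\Big)\le2d^2e^{-ct^2/(ns+bt)}.
\]
\end{fact}

\emph{Trajectories.} Condition on the ladder built so far, and assume that its estimates satisfy the hypothesis of Lemma~\ref{lem:damp}. By Lemma~\ref{lem:smooth}(iii), the uniform law on $\cC$ is warm for $\nu_0$. For each step, the law $\nu$ conditioned on $\{h\le1\}$ is warm for $\nu'$. By Lemma~\ref{lem:damp}(ii), it is within TV distance $\delta$ of $\nu$.

From a warm law, the diffusion comes within TV distance $\sqrt{2e}\,e^{-t_0/C_P}\le\delta$ of stationarity in time $t_0$. By Lemma~\ref{lem:dig}, the recorded points of a fresh trajectory are therefore within negligible TV distance of a stationary reversible chain. The transition operator of this chain has norm at most $e^{-t_0/C_P}\le1/2$ on mean-zero functions. The number of trajectories is polynomial, so we may replace all of them by such chains at a negligible cost in probability.

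\emph{Damping.} Let $b=C\lambda^3d$. By Fact~\ref{f:lc} and Lemma~\ref{lem:damp}(i), the event $\|x\|^2>b$ has probability at most $\delta^2$ and contributes negligibly to $S(\nu)$. Apply Fact~\ref{f:bern} to the centered version of $xx^T1\{\|x\|^2\le b\}$, for which we may take $s=C\lambda b$. With $\lceil C\lambda^5dN_\ell\rceil$ points, we get $\|\hat S-S(\nu)\|\le N_\ell^{-1/2}$ except with negligible probability. By induction over the steps, the hypothesis of Lemma~\ref{lem:damp} holds throughout, except with negligible probability.

\emph{Accuracy.} Given the ladders, the averages computed in the last part of Algorithm~\ref{alg} are independent and unbiased, up to negligible rounding. The average for a step has relative variance at most $3\chi^2/n$. The average for $r_*$ has relative variance at most $6e/n$, since $r_*\ge1/2$ and the integrand lies in $[0,e]$. By Lemma~\ref{lem:damp}(iii), these relative variances add up to at most
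\[
3(J+2+2e)/n\le10^{-4}\epsilon^2 .
\]
The estimates of $A$, $B$ and $r_*$ thus each have relative variance at most $2\cdot10^{-4}\epsilon^2$. By Chebyshev's inequality, all three are within a factor $1\pm\epsilon/5$ with probability at least $0.98$. In that case \eqref{eq:id} gives relative error below $\epsilon$. For $C_0$ large, the overall probability of success exceeds $3/4$.

\emph{Cost.} By Lemma~\ref{lem:dig}, a unit of time in stage $\ell$ costs $\tO(K^2\tau_\ell)=\tO(K\Lambda^2/2^\ell)$ bits per link, whether or not the estimates are accurate. There are four contributions.
\begin{itemize}
\item Rounding costs $\tO(d^4)$.
\item There are $\tO(\Lambda)$ trajectories. Each costs $\tO(d^3+K\Lambda^2)$ before its first recorded point.
\item The points recorded for damping cost $\sum_\ell\tO(N_\ell\cdot dN_\ell\cdot K\Lambda^2/2^\ell)=\tO(Kd\Lambda^3)$.
\item The points recorded for estimation cost $\sum_\ell\tO(N_\ell\cdot n\cdot K\Lambda^2/2^\ell)=\tO(K\Lambda^2/\epsilon^2)$.
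\end{itemize}
Substituting $\Lambda=\tO(Kd)$ completes the proof.

\section{Proof of Theorem~\ref{thm:low}}\label{app:low}
Let $p$ be the least odd integer with $d^{1-p/4}\le\epsilon^2/100$, and put $v=d/(4p^5)$. For $d$ large,
\[
5\le p\le\sqrt d\qquad\text{and}\qquad p\le C\Big(1+\frac{\log(1/\epsilon)}{\log d}\Big).
\]
Let $T_1,T_2\in(\R^d)^{\otimes p}$ have entries that form independent pairs of standard Gaussians with correlation $\rho\in[0,1)$. For a unit vector $\theta$, define
\[
H_i(\theta)=\sqrt v\,\langle T_i,\theta^{\otimes p}\rangle,\qquad\cC_i=\big\{t\theta:\ \|\theta\|=1,\ 0\le t\le e^{H_i(\theta)/d}\big\}.
\]

\emph{Convexity.} For unit vectors with inner product $q$, we have $\|\theta^{\otimes p}-\theta'^{\otimes p}\|^2=2(1-q^p)\le p\|\theta-\theta'\|^2$. The Sudakov--Fernique inequality gives $\E\max_\theta\langle T_i,\theta^{\otimes p}\rangle\le\sqrt{pd}$. Since $p$ is odd, Gaussian concentration shows that
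\begin{equation}\label{eq:good}
\max_\theta|H_i(\theta)|\le2\sqrt{vpd}=d/p^2
\end{equation}
holds for both $i$ with probability at least $1-2e^{-pd/2}\ge0.99$.

Along a great circle, $u=H_i/d$ is a trigonometric polynomial of degree at most $p$. Under \eqref{eq:good}, Bernstein's inequality gives $|u''|\le1$. The gauge of $\cC_i$ on this circle is $k=e^{-u}$, and
\[
k+k''=e^{-u}\big(1-u''+(u')^2\big)\ge0 .
\]
Thus every planar section of $\cC_i$ through the origin is convex, and so is $\cC_i$. Also $\frac12\cB\subseteq\cC_i\subseteq2\cB$. With $\theta$ uniform on the sphere, polar coordinates give
\[
\vol(\cC_1\cap\cC_2)=\vol(\cB)\,U,\qquad U\triangleq\E_\theta\,e^{\min\{H_1(\theta),H_2(\theta)\}} .
\]

\emph{Mean.} For fixed $\theta$, write $\min\{H_1,H_2\}=\xi_+-|\xi_-|$, where $\xi_\pm=(H_1\pm H_2)/2$. These are independent centered Gaussians with variances $v(1\pm\rho)/2$. Hence
\[
m(\rho)\triangleq\E U=e^{v(1+\rho)/4}\,\E e^{-|\xi_-|}.
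\]
The last factor increases with $\rho$, so
\begin{equation}\label{eq:mean}
m(\rho)\ge e^{v\rho/4}m(0).
\end{equation}

\emph{Variance.} For fixed $\theta$, we can write $e^{\min\{H_1,H_2\}}=\phi(\zeta_\theta)$, where $\zeta_\theta$ is standard Gaussian in $\R^2$ and $\log\phi$ is $\sqrt v$-Lipschitz. The vectors $\zeta_\theta$ and $\zeta_{\theta'}$ have cross-covariance $q^pI$, where $q=\langle\theta,\theta'\rangle$. Nelson's hypercontractive inequality, followed by Herbst's bound $\|\phi\|_{L^{1+s}}\le e^{sv/2}\|\phi\|_{L^1}$ \cite{bgl}, gives
\[
\E\big[\phi(\zeta_\theta)\phi(\zeta_{\theta'})\big]\le\|\phi\|_{L^{1+|q|^p}}^2\le m(\rho)^2e^{v|q|^p}.
\]
For independent uniform $\theta,\theta'$, the even moments of $\sqrt d\,q$ are at most those of a standard Gaussian. Thus $\E q^{2p}\le(p/d)^p$ and $\E e^{dq^2/4}\le\sqrt2$. Using $e^y-1\le ye^y$, $v|q|^p\le dq^2/8$ and the Cauchy--Schwarz inequality, we obtain
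\[
\frac{\Var U}{m(\rho)^2}\le v\,\E\big[|q|^pe^{dq^2/8}\big]\le2v(p/d)^{p/2}\le d^{1-p/4}\le\frac{\epsilon^2}{100}.
\]
Hence $U$ lies within a factor $1\pm\epsilon$ of $m(\rho)$ with probability at least $0.99$.

\emph{Reduction.} Suppose that a protocol solves (P0) with at most $b$ bits across the cut. Two parties, holding $T_1$ and $T_2$, simulate the two sides. Party $i$ gives $\cC_i$ to one of its devices, or gives it $\cB$ if \eqref{eq:good} fails for $H_i$. All other devices receive $2\cB$. The party with the designated device then announces, with one more bit, whether $\hat Z>e^{3\epsilon}m(0)\vol(\cB)$.

Let $\rho_1=24\epsilon/v$. Since $\epsilon p^5\le C$, we have $\rho_1\le1/10$ for $d$ large. By \eqref{eq:mean}, $m(\rho_1)\ge e^{6\epsilon}m(0)$. Under either $\rho=0$ or $\rho=\rho_1$, with probability at least $0.73$ the ratio $\hat Z/(m(\rho)\vol(\cB))$ lies in $[(1-\epsilon)^2,(1+\epsilon)^2]$. This interval is contained in $(e^{-3\epsilon},e^{3\epsilon})$, so the last bit then identifies $\rho$.

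The two transcript laws are therefore at TV distance at least $0.46$. Pinsker's inequality and Fact~\ref{f:corr} give $\rho_1^2(b+1)\ge0.4$. Consequently $b\ge c\,d^2/(p^{10}\epsilon^2)$, which is \eqref{eq:low}.

\end{document}
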